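\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\newtheorem*{rmk}{Remark}

\newcommand\bbf{\mathbb F}
\newcommand\bbq{\mathbb Q}
\newcommand\sss[1]{\mathfrak S_{#1}}
\newcommand\la{\lambda}
\newcommand\len[1]{l(#1)}
\newcommand\dom{\trianglerighteq}
\newcommand\spe[1]{\mathrm S^{#1}}
\newcommand\jms[1]{\mathrm D^{#1}}
\newcommand\yper[1]{\mathrm M^{#1}}
\newcommand\pim[1]{\mathrm P^{#1}}
\newcommand\saxl{\jms\rho\otimes\jms\rho}
\newcommand\ind[1]{\mathbf 1_{#1}}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\row{row}
\DeclareMathOperator\col{col}
\DeclareMathOperator\Hom{Hom}
\renewcommand\le{\leqslant}
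\renewcommand\ge{\geqslant}

\title{Projective summands of the Saxl square in characteristic $2$\\
and coarsenings of the staircase partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho=(m,m-1,\dots,1)$. Bessenrodt, Bowman and Sutton conjecture that in
characteristic $2$ the tensor square of the Specht module $\spe\rho$ contains
every indecomposable projective module $\pim\mu$. We prove that it contains
$\pim\mu$ whenever $\mu$ can be obtained by merging parts of $\rho$. This
includes every $2$-regular $\mu$ with at most $(m+12)/8$ parts. We also prove
the whole conjecture for $m\le7$; for larger $m$ we do not obtain it in full.
The main ingredient is a matrix coefficient of $\spe\rho$ which is supported on
a single conjugacy class.
\end{abstract}

\tableofcontents

\section{Introduction}

A finite group sometimes has an irreducible character whose square contains
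every irreducible character. Heide, Saxl, Tiep and Zalesski \cite{hstz} showed
that the Steinberg character has this property for most simple groups of Lie
type, and Saxl conjectured that for the symmetric group of degree $n=m(m+1)/2$
one can take the character labelled by the staircase partition
$\rho=(m,m-1,\dots,1)$. Following a series of partial results, among them
\cite{ppv,ike,bes,bbs,hr}, Saxl's conjecture was recently proved by OpenAI
\cite{oai}; an exposition is given by Slonim \cite{slo}.

Like the Steinberg module in the defining characteristic, the staircase Specht
module is simple and projective in characteristic $2$. Its tensor square, the
\emph{Saxl square}, is therefore a direct sum of indecomposable projective
modules $\pim\mu$. The \emph{strengthened Saxl conjecture} of Bessenrodt,
Bowman and Sutton \cite{bbs} says that every $\pim\mu$ occurs. This implies
Saxl's conjecture. It is hard to argue in the other direction, because the
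multiplicity of $\pim\mu$ is a signed sum of Kronecker coefficients, weighted
by the entries of the inverse of an unknown decomposition matrix. The
difficulty disappears when the simple module $\jms\mu$ is a Specht module, and
this is the case exploited in \cite{bbs}.

Our main result (Theorem~\ref{mainthm}) is that $\pim\mu$ occurs whenever $\mu$
is a \emph{coarsening} of $\rho$, that is, whenever the numbers $1,\dots,m$ can
be divided into groups whose sums are the parts of $\mu$. No assumption on the
Specht module $\spe\mu$ is needed, and no decomposition numbers are used. We
deduce the conjecture for all $\mu$ with at most $(m+12)/8$ parts, and (for
every $m$) for all $\mu$ with at most three parts, such as the label of the
basic spin module. With one further argument we prove the entire conjecture for
$m\le7$, that is, in degrees up to $28$. We fall short of the conjecture for
general $m$, since not every $2$-regular partition is a coarsening of $\rho$.

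These results all come from one criterion (Theorem~\ref{criterion}): if a
permutation whose cycle type is a coarsening of $\rho$ has non-zero trace on
$\jms\mu$, then $\pim\mu$ occurs in the Saxl square. The closest earlier results
concern ordinary characters. Pak, Panova and Vallejo \cite{ppv} showed that an
irreducible character occurs in the Saxl square if it is non-zero on the class
given by the diagonal hook lengths of $\rho$. Bessenrodt
\cite[Corollary~4.4]{bes} proved the same for the class of cycle type $\rho$,
using the factorisation \cite{bk} of a multiple of the staircase character into
two spin characters. Each of these tests involves one class, so applying it
requires knowing a character value. Ours involves a family of classes which is
closed under merging cycles, and this allows us to replace the calculation of
character values with a triangularity argument.

The paper is arranged as follows. In Section~\ref{backsec} we fix notation and
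state the main theorem. In Section~\ref{coeffsec} we construct two matrix
coefficients of the staircase module, and in Section~\ref{critsec} we multiply
them together to obtain the criterion. Section~\ref{coarsesec} is purely
combinatorial, and shows that various partitions are coarsenings of $\rho$.
Section~\ref{proofsec} contains the proof of the main theorem and an
application to tensor products of simple modules in arbitrary degree. The
notation is collected in Section~\ref{indexsec}.

\section{Background and the main theorem}\label{backsec}

\subsection{Partitions and coarsenings}\label{partsec}

We write $\len\la$ for the number of non-zero parts of a partition $\la$, and
$\la'$ for the conjugate partition. The dominance order is written $\dom$. A
partition is \emph{$2$-regular} if its non-zero parts are distinct.

A partition $\nu$ is a \emph{coarsening} of $\la$ if there is a set partition
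$\{1,\dots,\len\la\}=B_1\sqcup\dots\sqcup B_{\len\nu}$ with
$\nu_i=\sum_{j\in B_i}\la_j$ for every $i$. For example, $(7,3)$, $(5,5)$ and
$(4,3,2,1)$ are coarsenings of $(4,3,2,1)$. This relation is transitive, and a
coarsening of $\la$ other than $\la$ itself has fewer parts than $\la$.

Throughout the paper $m$ is a positive integer, $n=m(m+1)/2$ and
$\rho=(m,m-1,\dots,1)$.

\subsection{Representations in characteristic $2$}\label{repsec}

We work over the field $\bbf$ with two elements. This is a splitting field for
the symmetric groups, so our results hold over any field of characteristic $2$.
We refer to James's book \cite{james} for the following facts.

For a partition $\la$ of $n$, let $\yper\la$ be the permutation module for
$\sss n$ on $\la$-tabloids, and $\spe\la\subseteq\yper\la$ the Specht module.
We add a subscript $\bbq$ for the corresponding rational modules. The
constituents of $\yper\la_\bbq$ have the form $\spe\kappa_\bbq$ with
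$\kappa\dom\la$, and $\spe\kappa_\bbq\otimes\sgn\cong\spe{\kappa'}_\bbq$.

The simple $\bbf\sss n$-modules $\jms\mu$ are labelled by the $2$-regular
partitions $\mu$ of $n$. They are self-dual, and hence so are their projective
covers $\pim\mu$. The composition factors of $\yper\la$ have the form $\jms\mu$
with $\mu\dom\la$, and if $\la$ is $2$-regular then $\jms\la$ occurs exactly
once \cite[Theorem~12.1]{james}. All the hook lengths of $\rho$ are odd, so
$\spe\rho=\jms\rho=\pim\rho$ lies in a block of defect zero.

We write $\theta^\mu(\nu)\in\bbf$ for the trace on $\jms\mu$ of a permutation
of cycle type $\nu$. This is the value modulo $2$ of the Brauer character of
$\jms\mu$ at the $2'$-part of the permutation. Two cycles of length $a$ and one
cycle of length $2a$ have conjugate $2'$-parts, so
\begin{equation}\label{glaisher}
\text{$\theta^\mu(\nu)$ is unchanged when two equal parts of $\nu$ are merged.}
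\end{equation}
The next lemma gives us enough information about where $\theta^\mu$ is
non-zero.

\begin{lemma}\label{triang}
Suppose $\mu$ is a $2$-regular partition of $n$. Then $\theta^\mu(\nu)\ne0$ for
some coarsening $\nu$ of $\mu$.
\end{lemma}

\begin{proof}
Let $\xi^\la(\nu)\in\bbf$ be the trace on $\yper\la$ of a permutation of cycle
type $\nu$. This counts fixed tabloids, so it is zero unless $\la$ is a
coarsening of $\nu$, and $\xi^\nu(\nu)=1$ if $\nu$ is $2$-regular. The matrix
of composition multiplicities $[\yper\la:\jms\kappa]$, for $2$-regular $\la$
and $\kappa$, is unitriangular. Inverting it gives
\[
\theta^\mu=\sum_{\la\text{ $2$-regular}}a_\la\xi^\la
\]
with $a_\la\in\bbf$ and $a_\mu=1$. Among the $2$-regular coarsenings $\nu$ of
$\mu$ with $a_\nu\ne0$, choose one with as few parts as possible. Then
$a_\la\xi^\la(\nu)=0$ for every $\la\ne\nu$, so $\theta^\mu(\nu)=a_\nu\ne0$.
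\end{proof}

\subsection{The main theorem}\label{mainsec}

The problem we address is the following.

\begin{conj}[Bessenrodt--Bowman--Sutton \cite{bbs}]\label{bbsconj}
For every $2$-regular partition $\mu$ of $n$, the module $\pim\mu$ is a direct
summand of $\saxl$.
\end{conj}

We prove these cases of it.

\begin{thm}\label{mainthm}
Suppose $\mu$ is a $2$-regular partition of $n=m(m+1)/2$. Then $\pim\mu$ is a
direct summand of $\saxl$ if any of the following holds:
\begin{enumerate}
\item $\mu$ is a coarsening of $\rho$;
\item $\len\mu\le\max\{3,(m+12)/8\}$;
\item $\mu$ has at most one part greater than $m$, or at most one non-zero part
less than $m$;
\item $m\le7$.
\end{enumerate}
\end{thm}

\section{Coefficient functions}\label{coeffsec}

In this section and the next we realise $\sss n$ as the group $G$ of all
permutations of the Young diagram
\[
X=\{(a,b)\mid a,b\ge1,\ a+b\le m+1\}
\]
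of $\rho$, acting on the left. For a node $p=(a,b)$ we put $\row p=a$ and
$\col p=b$. The nodes in the first row are written $v_j=(1,j)$ for
$1\le j\le m$. We let $R$ and $C$ be the subgroups of $G$ preserving each row
and each column respectively, and we write $\ind Y$ for the indicator function
of a subset $Y\subseteq G$.

\subsection{Detecting projective summands}\label{detectsec}

A \emph{coefficient function} of a $G$-module $V$ is a linear combination of
functions $g\mapsto\alpha(gv)$, where $v\in V$ and $\alpha\in V^*$. The
functions $g\mapsto\alpha(g^{-1}v)$ are coefficient functions of $V^*$. The
pointwise product of a coefficient function of $V$ and a coefficient function
of $W$ is a coefficient function of $V\otimes W$.

\begin{lemma}\label{detect}
Suppose $f$ is a coefficient function of a finite-dimensional projective
$\bbf G$-module $V$, and that $\sum_gf(g)g$ does not annihilate $\jms\mu$. Then
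$\pim\mu$ is a direct summand of $V$.
\end{lemma}

\begin{proof}
By linearity there are $v\in V$, $\alpha\in V^*$ and $w\in\jms\mu$ with
$\sum_g\alpha(gv)gw\ne0$. So
\[
V^*\longrightarrow\jms\mu,\qquad\beta\longmapsto\sum_{g\in G}\beta(gv)gw
\]
is a non-zero homomorphism. Since $V^*$ is projective, it has $\pim\mu$ as a
summand. Now take duals.
\end{proof}

\subsection{Rows and columns}\label{rcsec}

Our first coefficient function is classical. For $g\in G$ and $p\in X$, define
\[
\hat g(p)=(\row p,\col(gp)).
\]

\begin{lemma}\label{crlem}
The function $\ind{CR}$ is a coefficient function of $\jms\rho$. A permutation
$g$ lies in $CR$ if and only if $\hat g$ is a permutation of $X$.
\end{lemma}

\begin{proof}
Identify $\rho$-tabloids with the cosets $gR$, and let $\langle\ ,\ \rangle$ be
the bilinear form on $\yper\rho$ for which they are orthonormal. The
polytabloid $e=\sum_{c\in C}cR$ lies in $\spe\rho$, and because $C\cap R=1$ we
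have
\[
\ind{CR}(g)=\langle e,gR\rangle=\langle g^{-1}e,R\rangle.
\]
This proves the first statement, since $\spe\rho=\jms\rho$ is self-dual.

If $g=cr$ with $c\in C$ and $r\in R$, then $\hat g=r$. Conversely, if $\hat g$
is a permutation of $X$, then $\hat g\in R$ and $g\hat g^{-1}\in C$.
\end{proof}

\subsection{A coefficient function supported on one conjugacy class}
\label{zsec}

Given $\pi\in\sss m$, let $Z_\pi$ be the set of $g\in G$ such that $v_j$ lies
in a cycle of $g$ of length $\pi(j)$, for each $j$. These $m$ cycles are
necessarily distinct, and they cover $X$. So the disjoint union
\[
Z=\bigsqcup_{\pi\in\sss m}Z_\pi
\]
is the set of permutations of cycle type $\rho$ in which each cycle meets the
first row exactly once.

\begin{propn}\label{zprop}
The function $\ind Z$ is a coefficient function of $\jms\rho$.
\end{propn}

\begin{proof}
We first work over $\bbq$. For $\pi\in\sss m$, let $\mathcal A_\pi$ be the set
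of ordered set partitions $A=(A_1,\dots,A_m)$ of $X$ with $v_j\in A_j$ and
$|A_j|=\pi(j)$ for all $j$. Define
\[
z(g)=\sum_{\pi\in\sss m}\sgn(\pi)\,
\bigl|\{A\in\mathcal A_\pi\mid gA_j=A_j\text{ for all }j\}\bigr|.
\]
The sets $A_j$ are the rows of a $\rho$-tabloid, and the indicator function of
the stabiliser of a tabloid is a coefficient function of $\yper\rho_\bbq$. So
$z$ is a coefficient function of $\yper\rho_\bbq$. We claim that
\begin{equation}\label{zvalue}
z(g)=\begin{cases}\sgn(\pi)&\text{if }g\in Z_\pi\\
0&\text{if }g\notin Z.\end{cases}
\end{equation}

If two of the nodes $v_j$ lie in the same cycle of $g$, then $g$ fixes no $A$,
and $z(g)=0$. So suppose $v_1,\dots,v_m$ lie in distinct cycles
$O_1,\dots,O_m$. If $|O_j|=|O_k|$ for some $j\ne k$, then replacing $A_j$ and
$A_k$ with
\[
O_j\cup(A_k\setminus O_k)\qquad\text{and}\qquad O_k\cup(A_j\setminus O_j)
\]
is an involution on the set partitions counted by $z(g)$. It multiplies $\pi$
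by a transposition, so again $z(g)=0$. In the remaining case the $|O_j|$ are
$m$ distinct positive integers with sum at most $n=1+\dots+m$. Hence they are
$1,\dots,m$ in some order, so that $g\in Z_\pi$ for some $\pi$. The only set
partition counted is then $(O_1,\dots,O_m)$, and \eqref{zvalue} is proved.

The space of functions $G\to\bbq$ is the direct sum of the spaces
$\mathcal C_\la$ of coefficient functions of the modules $\spe\la_\bbq$, and
multiplication by $\sgn$ takes $\mathcal C_\la$ to $\mathcal C_{\la'}$. Suppose
$z$ has a non-zero component in $\mathcal C_\la$. Then $\la\dom\rho$, because
$z$ is a coefficient function of $\yper\rho_\bbq$. By \eqref{zvalue} $z$ is
supported on one conjugacy class, so $\sgn\cdot z=\pm z$, and therefore
$\la'\dom\rho$ as well. Since $\rho'=\rho$, this forces $\la=\rho$. So
$z\in\mathcal C_\rho$.

It follows that $u=\sum_gz(g)g$ satisfies $u=e_\rho u$, where $e_\rho$ is the
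central idempotent of $\bbq G$ belonging to $\spe\rho_\bbq$. As this module has
$2$-defect zero, the coefficients of $e_\rho$ have odd denominators, and the
reduction of $e_\rho$ modulo $2$ generates a block $B$ of $\bbf G$ which is a
direct sum of copies of $\jms\rho$. Reducing the equation $u=e_\rho u$ shows
that $\bar u=\sum_{g\in Z}g$ lies in $B$. Finally, $\ind Z(g)$ is the
coefficient of the identity in $g^{-1}\bar u$. So $\ind Z$ is a coefficient
function of $B^*$, and hence of $\jms\rho$.
\end{proof}

\begin{rmk}
The technique of combining invariance under the sign twist with dominance is
also used in \cite[Corollary~3.3]{fay}, to show that the Schur P-function
labelled by $\rho$ is a Schur function. Alternation over the orderings of a
staircase of exponents, as in \eqref{zvalue}, also appears in Kuzmin's lower
bound \cite{kuz} for the Nagata--Higman theorem.
\end{rmk}

\section{A criterion for summands of the Saxl square}\label{critsec}

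By Lemma~\ref{crlem} and Proposition~\ref{zprop}, the function
$\ind{Z\cap CR}=\ind Z\ind{CR}$ is a coefficient function of $\saxl$. We do not
need to describe the set $Z\cap CR$ completely: the parity of $|Z_\pi\cap CR|$
for each $\pi$ will be enough.

\subsection{A parity calculation}\label{paritysec}

Define $\pi_0\in\sss m$ by $\pi_0(j)=m+1-j$, so that $\pi_0(j)$ is the length
of column $j$ of $X$. Let $X^-$ be the set of nodes of $X$ not in the first
row. This is the disjoint union of the antidiagonals
\[
T_t=\{(a,b)\in X^-\mid a+b=m+2-t\},\qquad1\le t\le m-1,
\]
and $|T_t|=m-t$.

\begin{lemma}\label{antidiag}
Suppose $X^-=U_1\sqcup\dots\sqcup U_{m-1}$, where $U_t$ consists of $m-t$ nodes
lying in distinct rows and distinct columns. Then $U_t=T_t$ for every $t$.
\end{lemma}

\begin{proof}
The rows of $X^-$ have lengths $m-1,\dots,2,1$, and $U_1$ meets every one of
them. Working upwards from the shortest row, we find that $U_1$ must contain
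the last node of each row. So $U_1=T_1$. Now remove $T_1$ and use induction on
$m$.
\end{proof}

The next proof uses a path-switching involution of the
Lindstr\"om--Gessel--Viennot kind \cite{gv}.

\begin{propn}\label{parity}
Suppose $\pi\in\sss m$. Then $|Z_\pi\cap CR|$ is odd if and only if
$\pi=\pi_0$.
\end{propn}

\begin{proof}
Given $g\in Z_\pi$, put $p_{j,t}=g^tv_j$ for $0\le t\le\pi(j)$. Then
$p_{j,0}=p_{j,\pi(j)}=v_j$, while the nodes $p_{j,t}$ with $0<t<\pi(j)$ list
$X^-$ without repetition. Conversely, every such listing of $X^-$ comes from a
unique element of $Z_\pi$. For $0\le t<\pi(j)$ put
\[
q_{j,t}=\hat g(p_{j,t})=(\row p_{j,t},\col p_{j,t+1}).
\]
By Lemma~\ref{crlem}, $g\in CR$ if and only if the $q_{j,t}$ list $X$ without
repetition. Assuming this is so, define
\[
P_t=\{p_{j,t}\mid\pi(j)>t\},\qquad Q_t=\{q_{j,t}\mid\pi(j)>t\}
\]
for $0\le t\le m-1$. These sets have size $m-t$, and $P_0=Q_0$ is the first
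row. Say that $g$ has a \emph{clash} if for some $t\ge1$ the set $Q_t$ contains
two nodes in the same row or in the same column.

We first pair off the elements of $Z_\pi\cap CR$ which have a clash. Fix a
total order on the two-element subsets of $X$. Given $g$ with a clash, take
$t\ge1$ minimal such that $Q_t$ contains two nodes in the same row or column,
and let $\{q_{j,t},q_{k,t}\}$ be the first such pair. Define $g^*\in Z_\pi$ by
exchanging $p_{j,s}$ with $p_{k,s}$ for $s=1,\dots,t$. This is allowed because
$\pi(j),\pi(k)>t$, and $g^*\ne g$ because $t\ge1$. The effect on the nodes
$q_{j,s}$ and $q_{k,s}$ is as follows.
\begin{itemize}
\item For $s<t$ they are exchanged. When $s=0$, this uses the fact that $v_j$
and $v_k$ lie in the same row.
\item For $s=t$ they exchange their row indices. So they are unchanged if they
lie in the same row, and exchanged if they lie in the same column.
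\item For $s>t$ they are unchanged.
\end{itemize}
Hence $g^*\in CR$, and $g^*$ has the same sets $Q_s$ as $g$. So our rule,
applied to $g^*$, selects the same $t$ and the same pair of nodes, and these
nodes still belong to the indices $j$ and $k$. Therefore $g^{**}=g$, and the
number of elements with a clash is even.

Now suppose $g\in Z_\pi\cap CR$ has no clash, and take $t\ge1$. The nodes of
$Q_t$ lie in distinct rows and columns. So do the nodes of $P_t$, since
$\row p_{j,t}=\row q_{j,t}$ and $\col p_{j,t}=\col q_{j,t-1}$. Both
$P_1,\dots,P_{m-1}$ and $Q_1,\dots,Q_{m-1}$ partition $X^-$, so
Lemma~\ref{antidiag} gives $P_t=Q_t=T_t$. As $p_{j,t}$ and $q_{j,t}$ are nodes
of $T_t$ in the same row, they are equal. In other words,
\[
\col p_{j,t}=\col p_{j,t+1}\qquad\text{for }1\le t<\pi(j).
\]
Since $p_{j,\pi(j)}=v_j$, the cycle containing $v_j$ lies within column $j$.
The cycles cover $X$, so this cycle is the whole of column $j$. Hence
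$\pi=\pi_0$, and $p_{j,t}=(m+2-t-j,j)$ for $1\le t\le\pi_0(j)$. Conversely,
this formula defines an element of $Z_{\pi_0}\cap C$ with $Q_t=T_t$ for
$t\ge1$. So the number of elements with no clash is $1$ if $\pi=\pi_0$, and $0$
otherwise.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{criterion}
Suppose $\mu$ is a $2$-regular partition of $n$, and that $\theta^\mu(\nu)\ne0$
for some coarsening $\nu$ of $\rho$. Then $\pim\mu$ is a direct summand of
$\saxl$.
\end{thm}

\begin{proof}
Write $\{1,\dots,m\}=B_1\sqcup\dots\sqcup B_{\len\nu}$ with
$\nu_i=\sum_{j\in B_i}\pi_0(j)$. Choose $x\in G$ which fixes every node of
$X^-$ and permutes each set $\{v_j\mid j\in B_i\}$ in a single cycle.

Suppose $g\in Z_\pi$. If $xv_j=v_k$, then repeated application of $gx$ to $v_j$
gives $gv_k,g^2v_k,\dots$, returning to the first row at $v_k$ after $\pi(k)$
steps. So the cycles of $gx$ have lengths $\sum_{j\in B_i}\pi(j)$, for
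$i=1,\dots,\len\nu$. In particular, the cycle type of $gx$ depends only on
$\pi$. Call it $\nu^\pi$, and note that $\nu^{\pi_0}=\nu$.

Now let $y=\sum_{g\in Z\cap CR}g\in\bbf G$. By Proposition~\ref{parity}, the
trace of $yx$ on $\jms\mu$ is
\[
\sum_{\pi\in\sss m}|Z_\pi\cap CR|\,\theta^\mu(\nu^\pi)=\theta^\mu(\nu)\ne0.
\]
So $y$ does not annihilate $\jms\mu$. Since $\ind{Z\cap CR}$ is a coefficient
function of the projective module $\saxl$, the result follows from
Lemma~\ref{detect}.
\end{proof}

\begin{eg}
Take $m=3$ and $\mu=(4,2)$. The Specht module $\spe\mu$ has dimension $9$ and
is reducible, with $\jms\mu$ of dimension $4$. The Brauer character of
$\jms\mu$ takes the value $1$ on the class $(3,3)$, which is a coarsening of
$(3,2,1)$. So $\pim\mu$ is a summand of the Saxl square. Here
$\theta^\mu(3,2,1)=\theta^\mu(4,2)=0$, so neither the class $\rho$ nor the
class $\mu$ would have been enough.
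\end{eg}

\section{Coarsenings of the staircase}\label{coarsesec}

A partition $\mu$ of $n$ is a coarsening of $\rho$ precisely when
$\{1,\dots,m\}$ can be partitioned into sets with sums $\mu_1,\mu_2,\dots$. We
write $\Sigma A$ for the sum of a finite set $A$ of integers.

\subsection{Partitions with few small parts or few large parts}

We begin with a theorem of Chen, Fu, Wang and Zhou.

\begin{thm}[\cite{cfwz}]\label{cfwzthm}
A partition of $n$ with at most one non-zero part less than $m$ is a coarsening
of $\rho$.
\end{thm}

\begin{cory}\label{twotwo}
Suppose $\mu$ is a $2$-regular partition of $n$ which is not a coarsening of
$\rho$. Then $\mu$ has at least two parts greater than $m$, and at least two
non-zero parts less than $m$. In particular, $\len\mu\ge4$.
\end{cory}

\begin{proof}
If $\mu_2\le m$, we can take the singletons $\{\mu_2\},\dots,\{\mu_{\len\mu}\}$
together with the complement of their union, which has sum $\mu_1$. So
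$\mu_2>m$. The statement about small parts is Theorem~\ref{cfwzthm}.
\end{proof}

\subsection{Partitions with a linear number of parts}

\begin{propn}\label{linear}
Suppose $\mu$ is a $2$-regular partition of $n$ with $\len\mu\le(m+12)/8$. Then
$\mu$ is a coarsening of $\rho$.
\end{propn}

\begin{proof}
Let $l=\len\mu$. By Corollary~\ref{twotwo} we may assume $l\ge4$. Let $N$ be
whichever of $m$ and $m+1$ is odd, and put $h=n/N=\lceil m/2\rceil$. The
hypothesis gives
\[
N\ge8l-12,\qquad h\ge4l-6.
\]
We divide $\{1,\dots,m\}$ into $h$ sets of sum $N$, which we call
\emph{packets}: these are the sets $\{a,N-a\}$ for $0<a<N/2$, together with
$\{N\}$ if $N=m$.

Our aim is to find disjoint subsets $A_1,\dots,A_l$ of $\{1,\dots,N-1\}$ whose
union is a union of packets, and which satisfy
\begin{equation}\label{aim}
\Sigma A_i\le\mu_i,\qquad\Sigma A_i\equiv\mu_i\pmod N.
\end{equation}
This is enough, because the non-negative integers $(\mu_i-\Sigma A_i)/N$ then
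add up to the number of unused packets, and we can share those packets out
accordingly.

We choose $A_l,A_{l-1},\dots,A_2$ in turn. At any stage, call a packet
\emph{open} if it meets one of the sets already chosen, and call an integer
\emph{spare} if it lies in an open packet but in none of these sets. Let $s_i$
be the sum of the spare integers just after $A_i$ is chosen, with $s_{l+1}=0$.
We shall arrange that each step opens at most two packets, and that
\begin{equation}\label{spare}
s_i<2N\qquad\text{or}\qquad s_i\le s_{i+1}+3N-\mu_i.
\end{equation}

If $\mu_i<N$, take $A_i=\{\mu_i\}$. This is possible because the sets chosen so
far are singletons containing smaller parts of $\mu$. We get
$s_i\le s_{i+1}+N-\mu_i$.

If $\mu_i\ge N$, first put spare integers into $A_i$ one at a time, for as long
as this can be done keeping $\mu_i-\Sigma A_i\ge N$. Let $r\ge N$ be the final
value of $\mu_i-\Sigma A_i$. Either no spare integer is left, or $r<2N$. If $N$
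divides $r$, we stop; then $s_i=0$ or $s_i=s_{i+1}+N-\mu_i$.

Otherwise, we add to $A_i$ two integers $a,b\in\{1,\dots,N-1\}$ which lie in
different unopened packets and satisfy $a+b\equiv r\pmod N$. To see that these
exist, note that the open packets contain at most $4(l-2)$ integers. Modulo
$N$, we need $a$ and $r-a$ to avoid these integers, and $a$ to avoid $0$, $r$
and $r/2$. This excludes at most $8(l-2)+3<N$ residues. For any other choice of
$a$ we have $b\not\equiv\pm a$, so the two packets are different.

Since $a+b\equiv r$ and $a+b<2N\le r+N$, we have $a+b\le r$, so \eqref{aim}
holds. The new spare integers have sum $2N-a-b$. If no old spare integer is
left, this gives $s_i<2N$. If some are left then $r<2N$, so that $a+b\ge r-N$
and
\[
s_i=s_{i+1}-(\mu_i-r)+(2N-a-b)\le s_{i+1}+3N-\mu_i.
\]
So \eqref{spare} holds in every case.

Finally, let $A_1$ be the set of integers which are spare after $A_2$ has been
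chosen. The union of all the $A_i$ is the union of the open packets, and $N$
divides $n$, so $s_2=\Sigma A_1\equiv\mu_1\pmod N$. It therefore suffices to
show that $s_2<\mu_1+N$.

If $s_i\ge2N$ for all $2\le i\le l$, then \eqref{spare} gives
\[
s_2\le3N(l-1)-(n-\mu_1)\le\mu_1,
\]
because $3(l-1)\le h$. Otherwise take $j\ge1$ minimal with $s_{j+1}<2N$, so
that $j\le l-1$. Then \eqref{spare} gives
\[
s_2<2N+\sum_{i=2}^j(3N-\mu_i)=\mu_1+(3j-1)N-(\mu_1+\dots+\mu_j).
\]
We have $\mu_1+\dots+\mu_j\ge jhN/l$, and
\[
jh-(3j-2)l\ge j(l-6)+2l\ge2(l-j)>0
\]
since $l\ge4$. So $\mu_1+\dots+\mu_j>(3j-2)N$, and $s_2<\mu_1+N$.
\end{proof}

\begin{rmk}
Proposition~\ref{linear} is best possible apart from the constant. If $m=2k\ge6$
and $a$ is chosen to make the size correct, then $(a,m+1,k,k-1,\dots,1)$ is a
$2$-regular partition of $n$ with $m/2+2$ parts, and is not a coarsening of
$\rho$. Indeed, the parts $1,\dots,k$ would have to be singletons, and any two
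of the remaining integers add up to more than $m+1$.
\end{rmk}

\subsection{Small staircases}

\begin{lemma}\label{smalllist}
Suppose $m\le7$, and $\nu$ is a $2$-regular partition of $n$ which is not a
coarsening of $\rho$. Then $\nu$ appears in the middle column of the following
table.
\[
\begin{array}{cll}\hline
m&\nu&\kappa\\\hline
6&(8,7,3,2,1)&(15,3,2,1)\\
7&(14,8,3,2,1)&(15,8,3,2)\\
7&(12,8,5,2,1)&(13,8,5,2)\\
7&(10,8,6,3,1)&(11,8,6,3)\\
7&(10,9,4,3,2)&(19,4,3,2)\\
7&(10,8,4,3,2,1)&(11,8,4,3,2)\\
7&(9,8,5,3,2,1)&(17,5,3,2,1)\\\hline
\end{array}
\]
In each row, $\nu$ is obtained from $\kappa$ by splitting an odd part into two
parts, and it is the only partition in the middle column which can be obtained
from $\kappa$ in this way.
\end{lemma}

\begin{proof}
The last statement is read off from the table. For the first,
Corollary~\ref{twotwo} gives $n\ge(m+2)+(m+1)+2+1$, so $m\ge6$. A third part
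greater than $m$ would give $n\ge3m+9$, which is false for $m=6,7$. So $\nu$
has exactly two parts $a>b$ greater than $m$, and its other parts form a subset
$U$ of $\{1,\dots,m\}$ with
\[
3\le\Sigma U\le n-2b-1.
\]
Since $\nu$ is not a coarsening of $\rho$, the set $U$ meets every subset of
$\{1,\dots,m\}$ with sum $b$. The next table lists the possible values of $b$,
some subsets with sum $b$, and all the sets $U$ which meet these subsets and
satisfy the bound on $\Sigma U$. We omit brackets and commas within sets.
\[
\begin{array}{cccll}\hline
m&b&n-2b-1&\text{subsets with sum $b$}&U\\\hline
6&7&6&16,\ 25,\ 34&123\\
6&8&4&26,\ 35&\text{none}\\
7&8&11&17,\ 26,\ 35&123,\ 125,\ 136,\ 1234,\ 1235\\
7&9&9&27,\ 36,\ 45&234\\
7&10&7&37,\ 46,\ 127&\text{none}\\
7&11&5&47,\ 56&\text{none}\\
7&12&3&57&\text{none}\\\hline
\end{array}
\]
These seven possibilities give the seven partitions listed.
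\end{proof}

\section{Proof of the main theorem}\label{proofsec}

To deal with the partitions in Lemma~\ref{smalllist} we need a linear relation
between values of $\theta^\mu$.

\begin{lemma}\label{cutjoin}
Suppose $\mu$ and $\kappa$ are $2$-regular partitions of $n$, and that
$\theta^\mu$ vanishes on every $2$-regular partition with at most $\len\kappa$
parts. Then $\sum_\nu\theta^\mu(\nu)=0$, where $\nu$ runs over the $2$-regular
partitions obtained from $\kappa$ by splitting an odd part into two parts.
\end{lemma}

\begin{proof}
Let $k=\len\kappa$. By \eqref{glaisher}, $\theta^\mu$ vanishes on all
partitions with at most $k$ parts, and on all partitions with $k+1$ parts which
are not $2$-regular.

Take $g$ of cycle type $\kappa$. The sum of all transpositions acts on
$\jms\mu$ as a scalar, and $g$ has trace zero. So the traces of the elements
$gt$, for $t$ a transposition, add up to zero. Multiplying by $t$ either joins
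two cycles of $g$ or splits one cycle in two, so only splittings with a
$2$-regular result contribute. Such a result determines which part $c$ of
$\kappa$ was split, and the two parts $a\ne b$ replacing it. The number of
transpositions producing it is $c$, and so it contributes only when $c$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Suppose $\mu$ is a coarsening of $\rho$. By Lemma~\ref{triang}, $\theta^\mu$ is
non-zero on some coarsening of $\mu$. This is also a coarsening of $\rho$, so
Theorem~\ref{criterion} applies. This deals with case~1. In cases 2 and~3,
$\mu$ is a coarsening of $\rho$ by Corollary~\ref{twotwo} and
Proposition~\ref{linear}.

Now suppose $m\le7$, and that $\pim\mu$ is not a summand of $\saxl$. By
Theorem~\ref{criterion}, $\theta^\mu$ vanishes on every coarsening of $\rho$.
So every $2$-regular partition on which it is non-zero appears in the middle
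column of the table in Lemma~\ref{smalllist}. There is at least one such
partition, by Lemma~\ref{triang} and \eqref{glaisher}. Choose one, $\nu$ say,
with as few parts as possible, and let $\kappa$ be the partition next to it in
the table. Since $\len\kappa=\len\nu-1$, Lemma~\ref{cutjoin} applies. But by
the last statement in Lemma~\ref{smalllist}, the sum in Lemma~\ref{cutjoin} has
exactly one non-zero term, namely $\theta^\mu(\nu)$. This is a contradiction.
\end{proof}

Although Theorem~\ref{mainthm} concerns triangular degrees, it has a
consequence for all symmetric groups. To derive it we use a special case of a
branching theorem of Kleshchev \cite{kle}. The \emph{residue} of a node $(a,b)$
is $b-a$ modulo $2$. Suppose $\la^-$ is obtained from $\la$ by removing one
node, that both partitions are $2$-regular, and that no addable node of $\la$
in a higher row has the same residue as the removed node. Then $\jms{\la^-}$ is
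a composition factor of the restriction of $\jms\la$.

\begin{cory}\label{rows}
Suppose $\la$ and $\mu$ are $2$-regular partitions of the same positive
integer, and that $\len\mu\le\max\{3,(\len\la+12)/8\}$ or $\len\la\le7$. Then
$\jms\la\otimes\jms\mu$ has a composition factor $\jms\kappa$ with
$\len\kappa\ge\len\la$.
\end{cory}

\begin{proof}
Take $m=\len\la$. If $\la\ne\rho$, let $i$ be minimal with
$\la_i\ge\la_{i+1}+2$. The last nodes of rows $1,\dots,i$ all have the same
residue, and the addable nodes in those rows have the other residue. So we can
remove the last node of row $i$ in the branching theorem, and the result still
has $m$ parts. Repeating this shows that $\jms\rho$ is a composition factor of
the restriction of $\jms\la$ to $\sss n$.

For any $2$-regular $\kappa$, the restriction of $\yper\kappa$ is a sum of
modules $\yper\alpha$ with $\len\alpha\le\len\kappa$. Hence the composition
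factors of the restriction of $\jms\kappa$ are labelled by partitions with at
most $\len\kappa$ parts. In particular, if $\jms\tau$ is a composition factor
of the restriction of $\jms\mu$ to $\sss n$, then Theorem~\ref{mainthm} applies
to $\tau$, giving
\[
\Hom_{\sss n}(\jms\rho,\jms\rho\otimes\jms\tau)\cong
\Hom_{\sss n}(\saxl,\jms\tau)\ne0.
\]
So $\jms\rho$ occurs in the restriction of some composition factor $\jms\kappa$
of $\jms\la\otimes\jms\mu$, and then $\len\kappa\ge m$.
\end{proof}

When $\la=\rho$, the conclusion of Corollary~\ref{rows} says exactly that
$\pim\mu$ occurs in the Saxl square, because $\rho$ is the only $2$-regular
partition of $n$ with $m$ or more parts. So the same proof shows that
Conjecture~\ref{bbsconj} holds for all $m$ if and only if the hypotheses on the
lengths can be dropped from Corollary~\ref{rows}. We do not know whether they
can.

\section{Index of notation}\label{indexsec}

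The table below shows where each symbol is introduced.

\medskip\noindent
\begin{tabular}{@{}p{2.6cm}p{10.6cm}l@{}}
$\len\la$, $\la'$&the number of parts and the conjugate of $\la$&\ref{partsec}\\
$\dom$&the dominance order&\ref{partsec}\\
$\rho$, $n$&the staircase $(m,m-1,\dots,1)$ and its size&\ref{partsec}\\
$\bbf$&the field with two elements&\ref{repsec}\\
$\yper\la$, $\spe\la$&the permutation module and the Specht module&\ref{repsec}\\
$\jms\mu$, $\pim\mu$&the simple module and its projective cover&\ref{repsec}\\
$\theta^\mu(\nu)$&the trace on $\jms\mu$ of a permutation of cycle type $\nu$&\ref{repsec}\\
$X$, $G$&the Young diagram of $\rho$ and its symmetric group&\ref{coeffsec}\\
$v_j$&the node $(1,j)$&\ref{coeffsec}\\
$R$, $C$&the row and column groups of $X$&\ref{coeffsec}\\
$\ind Y$&the indicator function of $Y\subseteq G$&\ref{coeffsec}\\
$\hat g$&the map $p\mapsto(\row p,\col(gp))$&\ref{rcsec}\\
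$Z_\pi$, $Z$&sets of permutations of cycle type $\rho$&\ref{zsec}\\
$\pi_0$&the permutation $j\mapsto m+1-j$&\ref{paritysec}\\
$X^-$, $T_t$&the nodes below the first row, and their antidiagonals&\ref{paritysec}\\
$\Sigma A$&the sum of the elements of $A$&\ref{coarsesec}
\end{tabular}

\begin{thebibliography}{CFWZ}

\bibitem[B]{bes}
C.~Bessenrodt, `Critical classes, Kronecker products of spin characters, and
the Saxl conjecture', \textit{Algebr.\ Comb.} \textbf{1} (2018), 353--369.

\bibitem[BBS]{bbs}
C.~Bessenrodt, C.~Bowman \& L.~Sutton, `Kronecker positivity and $2$-modular
representation theory', \textit{Trans.\ Amer.\ Math.\ Soc.\ Ser.~B} \textbf{8}
(2021), 1024--1055.

\bibitem[BK]{bk}
C.~Bessenrodt \& A.~Kleshchev, `On Kronecker products of spin characters of the
double covers of the symmetric groups', \textit{Pacific J.\ Math.} \textbf{198}
(2001), 295--305.

\bibitem[CFWZ]{cfwz}
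F.-L.~Chen, H.-L.~Fu, Y.~Wang \& J.~Zhou, `Partition of a set of integers into
subsets with prescribed sums', \textit{Taiwanese J.\ Math.} \textbf{9} (2005),
629--638.

\bibitem[F]{fay}
M.~Fayers, `Irreducible projective representations of the alternating group
which remain irreducible in characteristic $2$', \textit{Adv.\ Math.}
\textbf{374} (2020), 107340.

\bibitem[GV]{gv}
I.~Gessel \& G.~Viennot, `Binomial determinants, paths, and hook length
formulae', \textit{Adv.\ Math.} \textbf{58} (1985), 300--321.

\bibitem[HR]{hr}
N.~Harman \& C.~Ryba, `A tensor-cube version of the Saxl conjecture',
\textit{Algebr.\ Comb.} \textbf{6} (2023), 507--511.

\bibitem[HSTZ]{hstz}
G.~Heide, J.~Saxl, P.~H.~Tiep \& A.~Zalesski, `Conjugacy action, induced
representations and the Steinberg square for simple groups of Lie type',
\textit{Proc.\ London Math.\ Soc.} (3) \textbf{106} (2013), 908--930.

\bibitem[I]{ike}
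C.~Ikenmeyer, `The Saxl conjecture and the dominance order', \textit{Discrete
Math.} \textbf{338} (2015), 1970--1975.

\bibitem[J]{james}
G.~James, \textit{The representation theory of the symmetric groups}, Lecture
Notes in Mathematics \textbf{682}, Springer, 1978.

\bibitem[Kl]{kle}
A.~Kleshchev, `On decomposition numbers and branching coefficients for
symmetric and special linear groups', \textit{Proc.\ London Math.\ Soc.} (3)
\textbf{75} (1997), 497--558.

\bibitem[Ku]{kuz}
E.~N.~Kuzmin, `On the Nagata--Higman theorem' (in Russian), in
\textit{Mathematical structures, computational mathematics, mathematical
modelling}, Sofia, 1975, 101--107.

\bibitem[O]{oai}
OpenAI, `A cyclic polytabloid proof of Saxl's conjecture', preprint, 2026.

\bibitem[PPV]{ppv}
I.~Pak, G.~Panova \& E.~Vallejo, `Kronecker products, characters, partitions,
and the tensor square conjectures', \textit{Adv.\ Math.} \textbf{288} (2016),
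702--731.

\bibitem[S]{slo}
Z.~Slonim, `The Saxl conjecture', arXiv:2612.02906.

\end{thebibliography}

\end{document}
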